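\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{\mbox{\Large $\curlywedge$}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Conjugacies of model sets beyond polyhedral windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kellendonk and Sadun proved that a model set with Euclidean internal
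group and polyhedral window is determined by its dynamical system, up
to mutual local derivability (MLD) and a change of projection. We prove
this for every window whose boundary has no recurrent subset, and for
every internal group that is the product of $\R^n$ and a totally
disconnected group. The result covers all convex, semialgebraic and
subanalytic windows for every lattice, and any given Lipschitz window
for almost every lattice. It fails for some $C^\infty$ windows
diffeomorphic to a ball. For an arbitrary window we show that a
conjugate Delone set is MLD to a reprojection if and only if it is a
Meyer set. We also compute the nonslip cohomology of every model set,
which answers a question of Kellendonk and Sadun.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A Delone set $\Lambda\subset\R^d$ of finite local complexity (FLC) gives
rise to a compact space $\Omega_\Lambda$, its hull, on which $\R^d$ acts
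by translation. How much of $\Lambda$ can be recovered from this action?
Two such sets are \emph{topologically conjugate} if there is an
equivariant homeomorphism between their hulls, and \emph{pointed
topologically conjugate} if it can be chosen to take one set to the
other. Mutually locally derivable (MLD) sets are conjugate, but in
general a conjugacy can even destroy the Meyer property, that is, the
uniform discreteness of $\Lambda-\Lambda$ \cite{KS13}. A Meyer set all of
whose conjugates are Meyer is called \emph{rigid}. \emph{Throughout the
paper Delone sets are assumed to have FLC.}

We study this question for model sets. The data are a second countable
locally compact abelian group $H$, a window $W\subset H$, and a lattice
$\{(x^*,x):x\in\Gamma\}$ in $H\times\R^d$, which we label by its
projection $\Gamma\subset\R^d$. A model set $M$ consists, roughly, of the
$x\in\Gamma$ for which $x^*$ lies in a given translate of $W$. A
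continuous homomorphism $L:H\to\R^d$ defines another projection
$x\mapsto x+L(x^*)$ of the lattice, and the image of $M$ is a
\emph{reprojection} of $M$. When the new projection is not injective on
the lattice, we let each point keep its original patch as a label. (This
convention is needed already for the Fibonacci chain; see
Remark~\ref{rem-labels}.)

The main theorem of Kellendonk and Sadun \cite[Theorem~1.1]{KS} says
that every Delone set pointed conjugate to $M$ is MLD to a reprojection
of $M$, provided that $H$ is $\R^n$ (possibly times a finite group) and
that $W$ is a finite union of polyhedra. They also give a
counterexample, built from a substitution, whose window is not
polyhedral. The later results that we know of concern individual
substitution systems whose cohomology can be computed, notably the Hat
and Spectre tilings \cite{BGS,BGMS}. These methods do not apply to a
window as simple as a disc.

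We replace polyhedrality by a condition on recurrence in the boundary.

\begin{dfn}\label{def-thin}
A subset of $\R^d$ is \emph{wide} if no nonzero linear functional is
bounded on it. A nonempty set $K\subset H$ is \emph{recurrent} if, for
each finite $P\subset K$ and each neighborhood $V$ of $0\in H$, the set
\[
\{t\in\Gamma: t^*\in V,\ P+t^*\subset K\}
\]
is wide. A subset of $H$ is \emph{thin} if it has no recurrent subset.
\end{dfn}

Our two hypotheses are the following.
\begin{enumerate}
\item[(G)] $H=\R^n\times H_0$, where $n\ge0$ and $H_0$ is totally
disconnected.
\item[(T)] The boundary $\partial W$ is thin.
\end{enumerate}
Hypothesis (G) allows finite, profinite and $p$-adic factors. By the
structure theory of locally compact abelian groups \cite{HR}, it holds
exactly when $H$ has no nontrivial compact connected subgroup.

\begin{thm}\label{thm-main}
Let $M$ be a model set satisfying {\rm(G)} and {\rm(T)}. Then every
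Delone set that is pointed topologically conjugate to $M$ is MLD to a
reprojection of $M$.
\end{thm}

For an unpointed conjugacy the theorem applies with $M$ replaced by a
suitable element of its hull. The next result shows how widely (T) holds.

\begin{thm}\label{thm-thin}
{\rm(1)} Assume {\rm(G)}. For every lattice, $\partial W$ is thin if it is
covered by countably many closed sets, each of which is either a coset
of a closed, non-open subgroup of $H$, or of the form $S\times H_0$ with
$S\subset\R^n$ one of the following:
\begin{enumerate}
\item[(a)] the boundary of a closed convex set;
\item[(b)] a set with empty interior that is definable in an o-minimal
expansion of the real field;
\item[(c)] a subset of a $C^\infty$ hypersurface with which no straight
line has contact of infinite order.
\end{enumerate}

{\rm(2)} If $H=\R^n$ and the upper box dimension of $\partial W$ is less
than $n-\frac{n}{n+d+1}$, then $\partial W$ is thin for almost every
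lattice.
\end{thm}

Polyhedra correspond to finitely many hyperplanes in (1). Part (1) also
covers all convex windows, with no smoothness or curvature assumption,
all semialgebraic and all subanalytic windows \cite{DM}, and all windows
made from finitely many of these by unions, intersections and
differences. Part (2) covers all Lipschitz windows and many fractal ones.

One might now expect every smooth window to give a rigid model set. This
is false. Moreover, for $d=1$ no further compact set can be added to the
thin ones as an admissible piece of boundary.

\begin{thm}\label{thm-sharp}
Fix any cut and project scheme with $d=1$ and $H=\R^n$, $n\geq 1$.
\begin{enumerate}
\item If $S\subset\R^n$ is compact and not thin, then there is a window
whose boundary is covered by four translates of $S$ and countably many
spheres, and whose model sets are not rigid.
\item If $n\ge2$, then there is a window with $C^\infty$ boundary,
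diffeomorphic to a closed ball, whose model sets are not rigid.
\end{enumerate}
\end{thm}

Small conjugacies, modulo MLD, are described by the asymptotically
negligible cohomology $H^1_{an}$ of Clark and Sadun \cite{CS}. Kellendonk
and Sadun introduced the subgroups
$H^1_{repr}\subset H^1_{ns}\subset H^1_{an}$ of reprojection classes and
of \emph{nonslip} classes, and left open whether a nonslip class can
ever fail to be a reprojection \cite[Section~1]{KS}. The answer depends
only on $H$.

\begin{thm}\label{thm-coh}
For every model set $M$, the space $H^1_{ns}(M,\R)$ is isomorphic to the
space of germs of continuous local homomorphisms from $H$ to $\R$. It
equals $H^1_{repr}(M,\R)$ if and only if {\rm(G)} holds, and then it has
dimension $n$. If {\rm(T)} holds, then $H^1_{an}(M,\R)=H^1_{ns}(M,\R)$.
\end{thm}

This leads to a version of Theorem~\ref{thm-main} with no condition on
the window. It says that loss of the Meyer property is the only way in
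which the conclusion can fail.

\begin{thm}\label{thm-meyer}
Let $M$ be a model set satisfying {\rm(G)}. A Delone set that is pointed
topologically conjugate to $M$ is MLD to a reprojection of $M$ if and
only if it is a Meyer set. Furthermore, $M$ is rigid if and only if
$\dim H^1_{an}(M,\R)=n$.
\end{thm}

Section~\ref{sec-prelim} fixes notation. We then follow the two-step plan
of \cite{KS}. In Section~\ref{sec-ns} we describe the nonslip generators,
by localizing the argument of \cite[Section~4]{KS} so that the shape of
the window plays no role. Section~\ref{sec-an} contains the main new
argument. In \cite{KS}, two model sets with the same parameter differ
only along a bounded number of hyperplanes. No such description is
available here. We pass instead to a minimal closed invariant set of
pairs on which slipping is unbounded in complexity, in the sense that it
takes infinitely many values, and show that this set is recurrent in all
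directions. This proves Theorem~\ref{thm-main}.
Theorems~\ref{thm-thin}, \ref{thm-coh}, \ref{thm-meyer} and
\ref{thm-sharp} are proved in Sections~\ref{sec-thin}, \ref{sec-coh},
\ref{sec-meyer} and \ref{sec-ex}, respectively.

\section{Preliminaries on model sets and their dynamical systems}
\label{sec-prelim}

\subsection{Hulls}
Let $B_R$ be the closed ball of radius $R$ about $0\in\R^d$. Two Delone
sets are close if they agree on a large ball $B_R$ after a small
translation. The hull $\Omega_\Lambda$ is the closure of the set of
translates of $\Lambda$. By FLC it is compact and metrizable, and
$\Lambda-\Lambda$ is locally finite. We have
$\Lambda'-\Lambda'\subset\Lambda-\Lambda$ for all
$\Lambda'\in\Omega_\Lambda$. A set $\Lambda_2$ is \emph{locally derived}
from $\Lambda_1$ if, for some $R$, the patch $(\Lambda_1-x)\cap B_R$
determines $(\Lambda_2-x)\cap B_1$ for all $x\in\R^d$. Two sets are MLD if
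each is locally derived from the other. The same definitions apply to
sets whose points carry labels from a finite set.

\subsection{Model sets}
A \emph{cut and project scheme} is a lattice in $H\times\R^d$ that
projects injectively to $\R^d$ and densely to $H$. As above, we write it
as $\{(x^*,x):x\in\Gamma\}$. The group $\Gamma$ is countable. For $u\in H$
and $A\subset H$ let
\[
\m_u(A)=\{x\in\Gamma:u+x^*\in A\}.
\]
A \emph{window} is a nonempty compact set $W\subset H$ that is the closure
of its interior and is not invariant under any nonzero translation. A
point $u$ is \emph{nonsingular} if $u+\Gamma^*$ misses $\partial W$. Such
points are dense, and the sets $\m_u(W)$ with $u$ nonsingular all have the
same hull $\Omega$, which is minimal. As in \cite{KS}, a \emph{model set}
is any element of $\Omega$. The transversal
$\Xi=\{N\in\Omega:0\in N\}$ is compact, and prescribing $N\cap B_R$ gives a
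basis of clopen sets for it.

We use three standard facts. For the first two see \cite{BLM} and
\cite[Section~3]{KS}.
\begin{enumerate}
\item[(M1)] If $A$ is relatively compact, then $\m_0(A)$ is uniformly
discrete. If $O$ is open and nonempty, then there is a $\rho$ such that
$\m_u(O)$ meets every ball of radius $\rho$, for every $u\in H$.
\item[(M2)] There is a continuous surjection $p:\Xi\to W$ such that
\[
\m_{p(N)}(\Int W)\subset N\subset\m_{p(N)}(W)
\]
and $p(N-x)=p(N)+x^*$ for $x\in N$. Two elements of $\Xi$ have the same
image under $p$ if and only if they have the same image in the maximal
equicontinuous factor.
\item[(M3)] Every nonempty open $C\subset\Xi$ contains $p^{-1}(O)$ for some
nonempty open $O\subset\Int W$.
\end{enumerate}
To see (M3), use minimality to find $N\in C$ with $p(N)$ nonsingular. By
(M2), $N$ is alone in its fiber, so
$O=\Int W\setminus p(\Xi\setminus C)$ contains $p(N)$.

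We also need the following remark. If $\Sigma\subset\R^d$ meets every ball
of radius $\rho$, then any $x,x'\in\Sigma$ are joined by a \emph{chain} in
$\Sigma$ that stays within $\rho$ of the segment $[x,x']$ and has at most
$|x-x'|/\rho+1$ steps, each of length at most $3\rho$.

\section{Conjugacies and nonslip generators}\label{sec-ns}

\subsection{Generators and reprojections}
\begin{dfn}
Let $C\subset\Xi$ be clopen and nonempty. A \emph{generator} on $C$ is a
continuous map $F:C\to\R^k$ such that, for each $x\in\Gamma$, the function
\[
\delta_xF(N)=F(N-x)-F(N)
\]
is locally constant on the clopen set $C_x=\{N\in C:N-x\in C\}$. It is
\emph{nonslip} if there is an $R$ such that $F(N_1)=F(N_2)$ whenever
$p(N_1)=p(N_2)$ and $N_1\cap B_R=N_2\cap B_R$.
\end{dfn}

For $C=\Xi$ these are the asymptotically negligible and the nonslip
generators of \cite[Section~4]{KS}, written as functions on $\Xi$ instead
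of as the functions $x\mapsto F(M-x)$ on $M$.

A generator $F:\Xi\to\R^d$ deforms each $N\in\Omega$ into
\[
N^F=\{x+F(N-x):x\in N\}.
\]
If $L:H\to\R^d$ is a continuous homomorphism, then $Lp=L\circ p$ is a
nonslip generator. We write $N^L$ for $N^{Lp}$ and put
$\pi_L(x)=x+L(x^*)$. For $x\in N$,
\begin{equation}\label{eq-repr}
N^L-\bigl(x+Lp(N-x)\bigr)=\pi_L(N-x).
\end{equation}
For compact $A$, the map $\pi_L$ moves the points of $\m_0(A)$ by a bounded
amount, so $\pi_L(\m_0(A))$ is locally finite. Hence
$(N^L-N^L)-(N^L-N^L)$ is locally finite, and $N^L$ is a Meyer set.

Let $N^{L,R}$ be the set $N^L$ in which the image of $x\in N$ carries the
label $(N-x)\cap B_R$. A point with several preimages carries all of
their labels. The \emph{reprojection} of $M$ by $L$ is $M^L$ if $\pi_L$ is
injective on $\Gamma$, and is $M^{L,R}$ with $R$ large otherwise. By
Proposition~\ref{prop-conj} and Lemma~\ref{lem-mld} below, its MLD class
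does not depend on $R$.

\begin{prop}\label{prop-conj}
Each of the following maps is a conjugacy from $\Omega$ onto its image:
\begin{enumerate}
\item $N\mapsto N^{\epsilon F}$, for a generator $F:\Xi\to\R^d$ and small
$\epsilon>0$;
\item $N\mapsto N^{L,R}$, for large $R$;
\item $N\mapsto N^L$, if $\pi_L$ is injective on $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps are equivariant. For $N\in\Xi$ we have
$N^F-F(N)=\{x+\delta_xF(N):x\in N\}$, and the part of this set in a given
ball is a locally constant function of $N$. So the images have FLC and
the maps are continuous. It remains to prove injectivity.

Suppose that $N_1,N_2\in\Omega$ are at Hausdorff distance at most $\delta$,
where $2\delta$ is less than the minimal distance in $\m_0(W-W)$. If
$x,y\in N_1$ are within $\delta$ of $x',y'\in N_2$, then $y-x=y'-x'$. Hence
$N_2=N_1+v$ with $|v|\le\delta$. If $N_1$ and $N_2$ have the same image,
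then $v$ is a period of that image, and so $v=0$ when $\delta$ is small.

In (1), sets with the same image are at Hausdorff distance at most
$2\epsilon\|F\|_\infty$, and the minimal distance in the images is bounded
below as $\epsilon\to0$. In (2), choose $R$ so that $Lp$ varies by at most
$\delta$ among elements of $\Xi$ with the same $R$-patch. Sets with the
same labelled image are then at Hausdorff distance at most $\delta$. This
proves (1) and (2).

In (3), let $N_1^L=N_2^L$, and write one of its points as
$x_i+Lp(N_i-x_i)$ for $i=1,2$. By \eqref{eq-repr} and injectivity of
$\pi_L$, we have $N_1-x_1=N_2-x_2$. It follows that $x_1=x_2$ and
$N_1=N_2$.
\end{proof}

\begin{remark}\label{rem-labels}
Labels cannot be avoided, even when $W$ is an interval. Let $M$ be the
Fibonacci chain with gaps $1$ and $\phi=(1+\sqrt5)/2$, so that
$\Gamma=\Z[\phi]$ and $*$ is Galois conjugation. For $L=\phi^{-2}$ both
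gaps become $c=1+\phi^{-2}$, and $M^L$ is periodic. Let
$\Lambda\subset M^L$ be the image of the set of left ends of long gaps. It
is MLD to $M^{L,R}$, hence conjugate to $M$. If $\Lambda$ were MLD to an
unlabelled $M^{L'}$, then $\pi_{L'}(t)\in c\Z$ for every return vector $t$
of a large patch of $M$. Thus $(L'-L)t^*\in c\Z$ for arbitrarily small
$t^*\ne0$, so $L'=L$. This is impossible, as $\Lambda$ is not periodic.
\end{remark}

\subsection{The generator of a conjugacy}
Let $\varphi:\Omega\to\Omega_\Lambda$ be a conjugacy. A generator
$F:C\to\R^d$ is a \emph{generator of $\varphi$} if $F(N)\in\varphi(N)$ for
all $N\in C$. The next two lemmas are a local form of
\cite[Theorem~5.1]{KS13}.

\begin{lem}\label{lem-gen}
Every conjugacy $\varphi:\Omega\to\Omega_\Lambda$ has a generator.
\end{lem}

\begin{proof}
Fix $N_0\in\Xi$ and a small open ball about a point of $\varphi(N_0)$. For
$N$ in a small clopen neighborhood $C$ of $N_0$, the set $\varphi(N)$ has
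exactly one point $F(N)$ in that ball, and $F$ is continuous. If
$N\in C_x$, then $F(N)$ and $x+F(N-x)$ both lie in $\varphi(N)$. Therefore
\begin{equation}\label{eq-diff}
x+\delta_xF(N)\in\Lambda-\Lambda .
\end{equation}
Since $\Lambda-\Lambda$ is locally finite, $\delta_xF$ is locally constant.
\end{proof}

\begin{lem}\label{lem-mld}
Let $\varphi_1,\varphi_2$ be conjugacies from $\Omega$ onto hulls of
(possibly labelled) Delone sets. If they have a common generator
$F:C\to\R^d$, then $\varphi_1(M)$ and $\varphi_2(M)$ are MLD for each
$M\in\Omega$.
\end{lem}

\begin{proof}
Suppose that $\varphi_2(M)$ is not locally derived from $\varphi_1(M)$.
Then there are translates $N_k,N_k'$ of $M$ whose images under $\varphi_1$
agree on $B_k$ and whose images under $\varphi_2$ differ on $B_1$. Along a
subsequence both sequences converge, and they have the same limit $N$
because $\varphi_1$ is injective. Choose $x$ with $N-x\in C$. For large
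$k$ there are $x_k,x_k'\to x$ with $N_k-x_k\in C$ and $N_k'-x_k'\in C$. The
points
\[
z_k=x_k+F(N_k-x_k),\qquad z_k'=x_k'+F(N_k'-x_k')
\]
have a common limit. Also $z_k\in\varphi_i(N_k)$ and
$z_k'\in\varphi_i(N_k')$ for $i=1,2$. Taking $i=1$ and using uniform
discreteness, we find $z_k=z_k'$ for large $k$.

The sets $\varphi_2(N_k)$ and $\varphi_2(N_k')$ have the same limit, so
they agree on larger and larger balls up to translations that tend to
$0$. As they share the point $z_k$, these translations are eventually
zero. This is a contradiction. The other direction is symmetric.
\end{proof}

\subsection{Nonslip generators for arbitrary windows}
A \emph{local homomorphism} is a continuous map $\ell$ from a neighborhood
of $0\in H$ to $\R^k$ such that $\ell(h+h')=\ell(h)+\ell(h')$ for all $h,h'$
near $0$. We say that a generator $F$ on $C$ has \emph{slope} $\ell$ if,
for each $N\in C$,
\begin{equation}\label{eq-slope}
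F(N')-F(N)=\ell\bigl(p(N')-p(N)\bigr)\quad\text{for all $N'\in C$ near $N$.}
\end{equation}

\begin{thm}\label{thm-slope}
Let $H$ and $W$ be arbitrary, and let $F$ be a generator on $C$. If the
restriction of $F$ to some nonempty clopen set is nonslip, then $F$ has a
slope.
\end{thm}

\begin{proof}
Inside that clopen set, prescribe the patch on a large ball and apply
(M3). We obtain a nonempty open $O\subset\Int W$ with $p^{-1}(O)\subset C$,
and a function $f$ on $O$ such that $F=f\circ p$ on $p^{-1}(O)$. Since $p$
is a closed map, $f$ is continuous. For $s\in\Gamma$ consider
\[
f_s(u)=f(u+s^*)-f(u),\qquad u\in O\cap(O-s^*).
\]
If $p(N)=u$, then $N\in C_s$ by (M2), and $f_s(u)=\delta_sF(N)$. So $f_s$ is
continuous and takes finitely many values. It is therefore locally
constant.

Choose a nonempty open set $O'$ with compact closure $Q\subset O$, and let
$\rho$ be given by (M1) for $O'$. The set $E=\m_0(Q-Q)\cap B_{3\rho}$ is
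finite. By compactness there is a neighborhood $V$ of $0$ such that
$Q+V\subset O$ and $f_s(u+h)=f_s(u)$ for all $s\in E$,
$u\in Q\cap(Q-s^*)$ and $h\in V$. Equivalently,
\[
f(u+s^*+h)-f(u+s^*)=f(u+h)-f(u).
\]
Fix $h\in V$. Any two points of $\m_0(O')$ are joined by a chain with steps
in $E$. Hence $f(u+h)-f(u)$ is constant for $u\in O'\cap\Gamma^*$, and by
continuity for $u\in O'$. Call the constant $\ell(h)$. Then $\ell$ is
continuous. For fixed $u\in O'$ and small $h,h'$,
\[
\ell(h+h')=\bigl(f(u+h+h')-f(u+h)\bigr)+\bigl(f(u+h)-f(u)\bigr)
=\ell(h')+\ell(h).
\]
Thus $\ell$ is a local homomorphism, and \eqref{eq-slope} holds at every
point of $p^{-1}(O')$.

For arbitrary $N\in C$ choose $x\in\Gamma$ with $p(N)+x^*\in O'$. For $N'$
near $N$ we have $\delta_xF(N')=\delta_xF(N)$, and so
\[
F(N')-F(N)=F(N'-x)-F(N-x)=\ell\bigl(p(N')-p(N)\bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor-repr}
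Assume {\rm(G)}, and let $F$ be as in Theorem~\ref{thm-slope}. Then
$F=Lp+\psi$, where $L$ is a continuous homomorphism on $H$ and $\psi$ is
locally constant. If $F$ is a generator of a conjugacy $\varphi$, then
$\varphi(M)$ is MLD to the reprojection of $M$ by $L$, for each
$M\in\Omega$.
\end{cor}

\begin{proof}
Near $0\in\R^n$ the slope $\ell$ agrees with a linear map. The group $H_0$
has arbitrarily small compact open subgroups \cite{HR}, and $\ell$
vanishes on a small one because $\R^k$ has no nontrivial compact
subgroup. So $\ell$ agrees near $0\in H$ with a continuous homomorphism
$L$, and $F-Lp$ is locally constant.

For the last statement, shrink $C$ so that $\psi$ is a constant vector
$v$. By Proposition~\ref{prop-conj}, reprojection by $L$ followed by
translation by $v$ is a conjugacy, and $F$ is a generator of it. Now
apply Lemma~\ref{lem-mld}, noting that a set is MLD to its translates.
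\end{proof}

\section{Slipping implies recurrence}\label{sec-an}

In this section $H$ and $W$ are arbitrary.

\begin{thm}\label{thm-rec}
Let $F$ be a generator on $C$ that is not nonslip. Then there are
$N_1\ne N_2$ in $C$ with $p(N_1)=p(N_2)$ such that, for every $R$, the set
\begin{equation}\label{eq-returns}
\{t:(N_i-t)\cap B_R=N_i\cap B_R\text{ for }i=1,2\}
\end{equation}
is wide. Consequently $\partial W$ is not thin.
\end{thm}

The pair $(N_1,N_2)$ is both proximal and recurrent. For a single
transformation, such pairs are the strong Li--Yorke pairs of Akin and
Auslander; see \cite{BDM}.

We first set up the space of pairs. Let
\[
\RR=\{(N_1,N_2)\in C\times C:p(N_1)=p(N_2)\},
\]
and let $\Delta\subset\RR$ be the diagonal. The space $\RR$ is compact,
metrizable and totally disconnected. For $y=(N_1,N_2)\in\RR$ write
$y-x=(N_1-x,N_2-x)$ and
\[
\Sigma(y)=\{x:y-x\in\RR\}\subset\m_0(W-W).
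\]
For fixed $x$, the map $y\mapsto y-x$ is a homeomorphism between two clopen
subsets of $\RR$. The \emph{orbit} of $y$ is $\{y-x:x\in\Sigma(y)\}$, and a
set is \emph{invariant} if it is a union of orbits. From (M1)--(M3) we
obtain:
\begin{enumerate}
\item[(P1)] There is a $\rho$ such that every $\Sigma(y)$ meets every ball
of radius $\rho$.
\item[(P2)] For each $y\in\RR$ and each neighborhood $U$ of $\Delta$ in
$\RR$, the set $\{x:y-x\in U\}$ is relatively dense.
\end{enumerate}
Indeed, $U$ contains $\RR\cap(C'\times C')$ for some nonempty open
$C'\subset C$, and if $p^{-1}(O)\subset C'$ as in (M3), then $y-x\in U$ for
all $x\in\m_{p(N_1)}(O)$. For (P1) take $U=\RR$.

The \emph{slip} of $F$ is the continuous function
\[
J(N_1,N_2)=F(N_1)-F(N_2)
\]
on $\RR$. It vanishes on $\Delta$, and $J(y-x)-J(y)$ is locally constant in
$y$ for each $x$. The following lemma adapts the device of
\cite[Section~5]{KS} of summing these increments along a path.

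\begin{lem}\label{lem-half}
Let $Z\supset\Delta$ be closed and invariant, with $J(Z)$ finite. Then
there is a clopen set $\BB\subset\RR\setminus Z$ with the following
property. For $w>0$ let $X_w$ be the set of $y\in\RR$ for which some linear
functional $\lambda$ of norm one satisfies
\[
\lambda(x)\le w\quad\text{whenever } y-x\in\BB .
\]
Then $J(X_w)$ is finite for every $w$.
\end{lem}

\begin{proof}
The restriction of $J$ to $Z$ is locally constant, so it extends to a
locally constant function $J_0$ on $\RR$. Put $e=J-J_0$, and let $E$ be the
finite set $\m_0(W-W)\cap B_{3\rho}$. For $s\in E$ the increment
$e(y-s)-e(y)$ is locally constant on its clopen domain. These increments
therefore take their values in a finite set $A$, and
\[
\BB=\{y\in\RR: e(y-s)\ne e(y)\text{ for some }s\in E\cap\Sigma(y)\}
\]
is clopen. It misses $Z$, since $e$ vanishes on the invariant set $Z$.

Let $y\in X_w$, with functional $\lambda$, and let
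$\Sigma^+=\{x\in\Sigma(y):\lambda(x)>w+\rho\}$. Any two points of $\Sigma^+$
are joined by a chain in $\Sigma(y)$ on which $\lambda>w$. Its steps lie in
$E$, and $y-x\notin\BB$ at each of its points $x$. Hence $e(y-x)$ is
constant for $x\in\Sigma^+$. Since $e$ is continuous and vanishes on
$\Delta$, (P2) shows that the constant is zero.

By (P1), $\Sigma^+$ has a point of norm at most $w+4\rho$. It is joined to
$0$ by a chain in $\Sigma(y)$ with at most $w/\rho+5$ steps. So $-e(y)$ is a
sum of at most $w/\rho+5$ elements of $A$. Thus $e(X_w)$ is finite, and so
is $J(X_w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rec}]
If $J(\RR)$ were finite, then $J$ would vanish on a neighborhood of
$\Delta$, and $F$ would be nonslip. So $\RR$ belongs to the family
$\mathcal Y$ of closed invariant sets $Y\supset\Delta$ for which $J(Y)$ is
infinite.

\smallskip
\emph{Step 1: $\mathcal Y$ has a minimal element.}
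Let $Z$ be the intersection of a totally ordered subfamily. Suppose that
$J(Z)$ is finite, and take $\BB$ from Lemma~\ref{lem-half}. By compactness
some member $Y$ of the subfamily misses $\BB$. Being invariant, $Y$ lies in
$X_1$, so $J(Y)$ is finite. This contradiction shows that
$Z\in\mathcal Y$, and Zorn's lemma applies.

Fix a minimal $Y\in\mathcal Y$. Below, $U$ and $U'$ denote nonempty
relatively open subsets of $Y\setminus\Delta$. Let $Z_U$ be the set of
points of $Y$ whose orbit misses $U$. It is closed and invariant,
contains $\Delta$, and is smaller than $Y$. Hence $J(Z_U)$ is finite.

\smallskip
\emph{Step 2: the set
$\Ret(U)=\{t:y-t\in U\text{ for some }y\in U\}$ is wide.}
Suppose that $|\lambda|\le b$ on $\Ret(U)$, where $\lambda$ has norm one.
Apply Lemma~\ref{lem-half} to $Z_U$ to obtain $\BB$. The compact set
$\BB\cap Y$ is covered by the relatively open sets
$\{y\in Y:y-x\in U\}$, $x\in\Gamma$. So there is an $r>0$ such that each
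point of $\BB\cap Y$ is moved into $U$ by a translation of length at most
$r$.

If $y\in Y$ and both $y-x$ and $y-x'$ lie in $\BB$, it follows that $x-x'$
is within $2r$ of $\Ret(U)$. Thus $|\lambda(x)-\lambda(x')|\le w$, where
$w=b+2r$. Consequently one of $\lambda$ and $-\lambda$ is at most $w$ on
$\{x:y-x\in\BB\}$. This shows that $Y\subset X_w$, which is impossible
because $J(Y)$ is infinite.

\smallskip
\emph{Step 3: some orbit is dense in $Y\setminus\Delta$.}
The set $Y\setminus Z_U$ is open in $Y\setminus\Delta$. If it missed some
$U'$, then no orbit would meet both $U$ and $U'$. We would have
$Y=Z_U\cup Z_{U'}$, and $J(Y)$ would be finite. So $Y\setminus Z_U$ is dense
in the nonempty locally compact space $Y\setminus\Delta$. Let $U$ run
through a countable basis. Baire's theorem gives a point
$y=(N_1,N_2)\in Y\setminus\Delta$ whose orbit meets every $U$.

\smallskip
\emph{Step 4: conclusion.}
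Let $U$ consist of the pairs in $Y$ that agree with $y$ on $B_R$, where we
may take $R$ so large that $U$ misses $\Delta$. The set $T=\{x:y-x\in U\}$
is contained in \eqref{eq-returns}. For $t\in\Ret(U)$, the orbit of $y$
meets the nonempty open set $\{y'\in U:y'-t\in U\}$, and so $t\in T-T$. By
Step~2, $T-T$ is wide. Hence $T$ is wide.

Finally, let $D$ be the symmetric difference of $N_1$ and $N_2$, and put
$K=p(N_1)+D^*$. This set is nonempty, and $K\subset\partial W$ by (M2). Let
a finite set $P\subset K$ and a neighborhood $V$ of $0$ be given. Choose
$R$ so large that $P\subset p(N_1)+(D\cap B_R)^*$, and that
$p(N)-p(N_1)\in V$ whenever $N$ agrees with $N_1$ on $B_R$. Every $t$ in
\eqref{eq-returns} then satisfies $t^*\in V$ and $(D\cap B_R)+t\subset D$,
so that $P+t^*\subset K$. Thus $K$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The conjugacy has a generator by Lemma~\ref{lem-gen}. This generator is
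nonslip by (T) and Theorem~\ref{thm-rec}. Corollary~\ref{cor-repr}
finishes the proof.
\end{proof}

\section{Windows with thin boundary}\label{sec-thin}

\subsection{From physical space to internal space}
The following lemma takes the place of the codimension estimate for
faces in \cite[Section~3]{KS}.

\begin{lem}\label{lem-wide}
Let $T\subset\Gamma$ be wide, with $T^*$ relatively compact. Then the closed
subgroup $H_T$ generated by $T^*$ is open in $H$, and the vectors
$(t^*,t)$, $t\in T$, generate a cocompact subgroup of $H_T\times\R^d$.
\end{lem}

\begin{proof}
Let $\Gamma_T$ be the subgroup that these vectors generate. The group
$G=H_T\times\R^d$ is compactly generated, so $G/\Gamma_T$ is the product of
some $\R^a\times\Z^b$ with a compact group \cite{HR}. If it is not compact,
then there is a nonzero continuous homomorphism
$(h,x)\mapsto\mu(h)+\lambda(x)$ from $G$ to $\R$ that vanishes on
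$\Gamma_T$. But $\lambda(t)=-\mu(t^*)$ is bounded on $T$, so $\lambda=0$.
Then $\mu$ vanishes on $T^*$, and so on $H_T$. Hence $G/\Gamma_T$ is
compact.

The image of $G$ in the quotient of $H\times\R^d$ by the lattice is thus
compact. It contains the image of $\R^d$, which is dense, so it is
everything. Therefore $H=H_T+\Gamma^*$. Since $\Gamma$ is countable, $H_T$
is open by Baire's theorem.
\end{proof}

This lets us forget the lattice. For $n\ge1$, call a nonempty set
$K\subset\R^n$ \emph{sliding} if, for every finite $P\subset K$ and every
$\epsilon>0$, the vectors $v$ with $|v|<\epsilon$ and $P+v\subset K$ span
$\R^n$. By Lemma~\ref{lem-wide}, the projection to $\R^n$ of a recurrent
subset of $\R^n\times H_0$ is sliding.

\begin{lem}\label{lem-ops}
Let $K$ be recurrent.
\begin{enumerate}
\item If $O$ is open, then $K\cap O$ is empty or recurrent.
\item If $A$ is finite and nonempty, then $K_A=\bigcap_{a\in A}(K-a)$ is
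empty or recurrent.
\item If $\overline K$ is covered by countably many closed sets, then one
of them contains a recurrent set.
\end{enumerate}
The same holds with ``sliding'' in place of ``recurrent''.
\end{lem}

\begin{proof}
A finite subset of $O$ stays in $O$ under small translations, which gives
(1). For (2), given a finite $P\subset K_A$, apply the definition to
$P+A\subset K$. For (3), Baire's theorem gives an open $O$ such that
$\overline K\cap O$ is nonempty and lies in one of the closed sets. Now
use (1).
\end{proof}

A hyperplane contains no sliding set. By (3), neither does a finite
union of hyperplanes.

\subsection{Convex, definable and smooth boundaries}
\begin{prop}\label{prop-slide}
A set $S\subset\R^n$ of type {\rm(a)}, {\rm(b)} or {\rm(c)} in
Theorem~\ref{thm-thin} contains no sliding set.
\end{prop}

\begin{proof}
Suppose that $K\subset S$ is sliding.

(a) Fix $x\in K$. We choose $v_0,\dots,v_n$, any $n$ of them linearly
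independent, such that all points $x+\sum_{i\in I}v_i$ lie in $K$. Given
$v_0,\dots,v_{j-1}$, let $A$ be the set of points obtained so far. Then
$K_A$ contains $0$, so it is sliding. We can therefore pick $v_j\in K_A$
outside all subspaces spanned by at most $n-1$ of the earlier vectors.

There is a relation $\sum c_iv_i=0$ with all $c_i\ne0$. Put
$z=x+\sum_{c_i<0}v_i\in K$. The $n+1$ points $z+\sgn(c_i)v_i$ lie in $K$.
They are the vertices of a simplex with $z$ in its interior, the
barycentric coordinates of $z$ being proportional to the $|c_i|$. So $z$
is not on the boundary of a convex set containing $K$.

(b) We use the following facts about definable sets \cite{vdD,DM}. They
have finitely many connected components. Taking the closure preserves
dimension. A $k$-dimensional set is a $k$-dimensional $C^1$ submanifold
off a definable subset of smaller dimension. The dimension of the fibers
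of a definable family is a definable function of the parameter, and a
family of $k$-dimensional fibers over a $j$-dimensional base has
dimension $j+k$. A subset of full dimension in a definable manifold has
interior points in it.

Choose the pair $K\subset S$ with $k=\dim S<n$ as small as possible; here
$S$ need not be closed. Then $K$ is not contained in any closed
definable set of smaller dimension. Removing such a set from $S$ and $K$,
and using Lemma~\ref{lem-ops}(1), we may assume that $S$ is a
$k$-dimensional $C^1$ submanifold. The set of points near which the
tangent space $T_xS$ is constant has finitely many components, each
contained in a hyperplane. These hyperplanes do not cover $K$. Removing
them too, we may assume that $T_xS$ is not constant on any nonempty open
subset of $S$.

Let $X$ be the definable set of $v$ for which $S\cap(S-v)$ has dimension
$k$, and fix $x_0\in K$. If $v\in K-x_0$, then $K\cap(K-v)$ contains $x_0$
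and is therefore sliding. By minimality of $k$ we have $v\in X$. So $X$
contains the sliding set $K-x_0$, and $\dim X\ge k$.

For $v\in X$ there is a nonempty open subset $O$ of $S$ with
$O+v\subset S$, and $T_xS=T_{x+v}S$ for $x\in O$. Hence the definable set
\[
\{(x,x')\in S\times S:T_xS=T_{x'}S\},
\]
fibered by $v=x'-x$, has dimension at least $2k$. It has an interior point
in $S\times S$. Fixing $x'$, we find an open subset of $S$ on which $T_xS$
is constant, a contradiction.

(c) By Lemma~\ref{lem-ops}(1) we may assume that $K$ lies in an open set
in which the hypersurface has a smooth defining function $g$. For finite
$P\subset K$ and $\epsilon>0$, take the closure of
\[
\{v/|v|:0<|v|<\epsilon,\ P+v\subset K\}.
\]
These compact sets have the finite intersection property, so they have a
common point $\nu$. If a smooth function vanishes on $K$, then taking
difference quotients shows that its derivative in the direction $\nu$
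also vanishes on $K$. By induction, $\partial_\nu^jg=0$ on $K$ for all $j$.
For $x\in K$ the line $x+\R\nu$ then has contact of infinite order with the
hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-thin}]
(1) If $\partial W$ is not thin, then by Lemma~\ref{lem-ops}(3) one of the
covering sets contains a recurrent set. For a coset of a closed subgroup,
Lemma~\ref{lem-wide} shows that the subgroup is open. For $S\times H_0$,
projecting to $\R^n$ contradicts Proposition~\ref{prop-slide}.

(2) Put $k=n+d$. We describe lattices by their bases, with Lebesgue
measure, and let $B$ be the $n\times k$ matrix of internal components of a
basis. The set
\[
Z=\{(u_1-u_0,\dots,u_k-u_0):u_0,\dots,u_k\in\partial W\}\subset\R^{nk}
\]
is a linear image of $(\partial W)^{k+1}$. By hypothesis its upper box
dimension is less than $(k+1)(n-\frac n{k+1})=nk$, so it is a null set.

Suppose that $\partial W$ contains a recurrent set, and let $u_0$ be one of
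its points. By Lemma~\ref{lem-wide} there are $k$ linearly independent
lattice vectors $(t_i^*,t_i)$ with $u_0+t_i^*\in\partial W$. Thus $BA\in Z$
for some integer matrix $A$ with $\det A\ne0$. For each of the countably
many such $A$, this holds only for a null set of bases.
\end{proof}

\section{Cohomological consequences}\label{sec-coh}

The space $H^1_{an}(M,\R)$ is the space of generators $\Xi\to\R$ modulo
locally constant functions. Its subspaces $H^1_{ns}(M,\R)$ and
$H^1_{repr}(M,\R)$ consist of the classes of nonslip generators and of the
generators $Lp$, respectively \cite[Section~6]{KS}.

\begin{proof}[Proof of Theorem~\ref{thm-coh}]
A nonslip generator has a slope by Theorem~\ref{thm-slope}. The slope is
unique as a germ: if $p(N)$ is nonsingular, then the proof of (M3) shows
that $p$ maps each neighborhood of $N$ onto a neighborhood of $p(N)$. The
slope depends linearly on the generator, and it is zero exactly when the
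generator is locally constant. So $H^1_{ns}(M,\R)$ embeds in the space of
germs of local homomorphisms.

Conversely, let $\ell$ be a local homomorphism. Choose a neighborhood $V$ of
$0$ such that $\ell(h)-\ell(h')=\ell(h-h')$ for $h,h'\in V$. Partition $\Xi$
into finitely many clopen sets $C_i$ with $p(C_i)\subset u_i+V$, and put
$F(N)=\ell(p(N)-u_i)$ on $C_i$. If $N\in C_i$ and $N-x\in C_j$, then
$\delta_xF(N)=\ell(x^*+u_i-u_j)$. Hence $F$ is a generator. It is nonslip
and has slope $\ell$.

Under this isomorphism $H^1_{repr}(M,\R)$ corresponds to the germs of
continuous homomorphisms $H\to\R$. If (G) holds, then the proof of
Corollary~\ref{cor-repr} shows that every germ is of this kind, and that
the germs form a copy of the dual of $\R^n$. If (G) fails, let $H'$ be a
nontrivial compact connected subgroup, and let $\chi$ be a character of
$H$ that is nontrivial on $H'$. Near $0$ we can write $\chi=e^{i\ell}$ with
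$\ell$ a local homomorphism. Every neighborhood of $0$ in $H'$ generates
$H'$, so $\ell$ does not vanish identically on any of them. On the other
hand, every continuous homomorphism $H\to\R$ vanishes on $H'$. Thus $\ell$
gives a nonslip class that is not a reprojection.

The last assertion follows from Theorem~\ref{thm-rec}.
\end{proof}

The simplest case in which $H^1_{ns}\ne H^1_{repr}$ is a Sturmian subset
of $\Z$, presented with $H=\R/\Z$, $\Gamma=\Z$, $x^*=\alpha x$ for an
irrational $\alpha$, and an arc as window.

\section{Conjugacies that preserve the Meyer property}\label{sec-meyer}

The next lemma is a local version of \cite[Theorem~1.4]{KS}.

\begin{lem}\label{lem-meyer}
Let $F$ be a generator of a conjugacy $\Omega\to\Omega_\Lambda$, where
$\Lambda$ is a Meyer set. Then $F$ is nonslip on some nonempty clopen set.
\end{lem}

\begin{proof}
Restrict $F$ to a nonempty clopen set $C$ for which the diameter of $F(C)$
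is less than half the minimal distance in $\Lambda-\Lambda$. By
\eqref{eq-diff}, each $\delta_xF$ is constant on $C_x$. So the slip $J$ of
Section~\ref{sec-an} is constant along orbits in $\RR$. By (P2) it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-meyer}]
Let $\Lambda$ be pointed conjugate to $M$. If $\Lambda$ is Meyer, then it is
MLD to a reprojection by Lemmas~\ref{lem-gen} and \ref{lem-meyer} and
Corollary~\ref{cor-repr}. Conversely, if $\Lambda$ is locally derived from
a reprojection, then $\Lambda\subset M^L+A$ for a finite set $A$. Hence
$(\Lambda-\Lambda)-(\Lambda-\Lambda)$ is locally finite, and $\Lambda$ is
Meyer.

By Theorem~\ref{thm-coh}, $\dim H^1_{an}(M,\R)=n$ if and only if every
generator on $\Xi$ is nonslip. Suppose that $M$ is rigid, and let
$F:\Xi\to\R^d$ be a generator. For small $\epsilon$, the map
$N\mapsto N^{\epsilon F}$ is a conjugacy onto the hull of a Meyer set, and
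$\epsilon F$ is a generator of it. By Lemma~\ref{lem-meyer} and
Corollary~\ref{cor-repr}, $F=Lp+\psi$, which is nonslip. Real-valued
generators are covered by multiplying them by a fixed vector.

Suppose now that every generator on $\Xi$ is nonslip, and let
$F:C\to\R^d$ be a generator of a conjugacy $\varphi$. By minimality, $\Xi$
has a finite clopen partition into sets $C_i$ with $C_i-x_i\subset C$, where
$C_0=C$ and $x_0=0$. The formula $N\mapsto F(N-x_i)$ on $C_i$ extends $F$ to
a generator on $\Xi$. So $F$ is nonslip. Every set in the image of
$\varphi$ is then MLD to a reprojection, and hence is Meyer.
\end{proof}

\section{A smooth window whose model sets are not rigid}\label{sec-ex}

In this section $d=1$ and $H=\R^n$ with $n\ge1$. Note that $x^*\ne0$ for
$x\ne0$, by Lemma~\ref{lem-wide} applied to $\Z x$. We construct a function
$g$ on $H$ with finitely many values, whose sums along orbits are bounded
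but take arbitrarily small nonzero values. We then encode $g$ in a window.
As in \cite[Section~8]{KS}, the small numbers are powers of the conjugate
of the golden mean, but here they are unrelated to the lattice. The use
of sets of finite sums to express recurrence is classical \cite{Fur}.

\subsection{Weights on a set of finite sums}
Let $t_1,t_2,\dots\in\Gamma$, put $\tau_k=t_1+\dots+t_k$ and $\tau_0=0$, and
assume that
\begin{equation}\label{eq-t}
t_k>\tau_{k-1},\qquad |t_{k+1}^*|\le|t_k^*|/3\qquad(k\ge1).
\end{equation}
Define
\[
Q_m=\Bigl\{\sum_{i\in I}t_i:I\subset\{1,\dots,m\}\Bigr\},\qquad
K=\Bigl\{\sum_{i\in I}t_i^*:I\subset\{1,2,\dots\}\Bigr\}.
\]
Then $Q_m\subset[0,\tau_m]$. The compact set $K$ is covered by $2^m$ balls of
radius $O(3^{-m})$, so its one-dimensional Hausdorff measure is zero.

Let $\theta=(1-\sqrt5)/2$, so that $\theta^2=\theta+1$ and $|\theta|<1$.
Define functions on $\Gamma$ by $w_0=\one_{\{0\}}$,
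$w_1=\theta\one_{\{0\}}$ and
\begin{align*}
w_k(x)&=w_{k-1}(x)+w_{k-2}(x-t_k)&&(k\ge2),\\
c_m(x)&=w_{m-1}(x)-w_{m-1}(x-t_m)&&(m\ge1).
\end{align*}
In each line the two terms have disjoint supports. So $w_k$ is supported
in $Q_k$ and has total sum $\theta^k$. The function $c_m$ is supported in
$Q_m$, has total sum $0$, and takes its nonzero values in
$\Theta=\{1,-1,\theta,-\theta\}$. Write $\hat c_m(r)=\sum_{x<r}c_m(x)$ for
$r\in\R$, and similarly $\hat w_k$.

\begin{lem}\label{lem-partial}
We have $|\hat c_m(r)|\le6$ for all $m$ and $r$. If $1\le j<m$ and
$\dist(r,Q_m)>\tau_j$, then $|\hat c_m(r)|\le6|\theta|^{j-1}$.
\end{lem}

\begin{proof}
For $k\ge2$, the sum $\hat w_k(r)$ equals $\hat w_{k-1}(r)$ if $r\le t_k$, and
equals $\theta^{k-1}+\hat w_{k-2}(r-t_k)$ if $r>t_k$. By induction,
$|\hat w_k(r)|\le\sum_{i=0}^k|\theta|^i$.

The same induction gives $|\hat w_k(r)|\le\sum_{i=j-1}^k|\theta|^i$ whenever
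$k\ge j-1$ and $\dist(r,Q_k)>\tau_j$. In the initial cases $k=j-1$ and
$k=j$ we have $|r|>\tau_k$, so that $\hat w_k(r)$ is $0$ or $\theta^k$. In
the inductive step the distance condition is inherited, because $Q_k$
contains $Q_{k-1}$ and $Q_{k-2}+t_k$.

Both claims now follow from
$\hat c_m(r)=\hat w_{m-1}(r)-\hat w_{m-1}(r-t_m)$ and
$\sum_{i\ge0}|\theta|^i<3$.
\end{proof}

\subsection{A function with bounded sums}
The set $E_m=\{x^*:x\in\Gamma,\ |x|\le2\tau_m\}$ is locally finite in $H$. We
choose closed balls $V_m$ of positive radius, converging to $\{0\}$, such
that
\begin{enumerate}
\item[(S1)] $V_m\cap(V_m+v)=\emptyset$ for $v\in E_m\setminus\{0\}$;
\item[(S2)] $(V_j+E_j)\cap(V_m+Q_m^*)=\emptyset$ for $j<m$.
\end{enumerate}
This is done inductively, with the extra requirement that $V_m+E_m$ miss
$K$. The closed sets $V_j+E_j$ with $j<m$ are then at positive distance
from $K\supset Q_m^*$, so (S2) holds if $V_m$ is close enough to $0$. The
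set $K-E_m$ is closed and has one-dimensional measure zero. We center
$V_m$ outside it and take the radius small. Note that $V_m$ can be taken as
close to $0$ as we like, with its center on any given smooth curve
through $0$.

By (S1) and (S2), the balls $V_m+a^*$ with $m\ge1$ and $a\in Q_m$ are
pairwise disjoint. They accumulate only on $K$. Choose sets
$D_m\subset V_m$ such that both $D_m$ and $V_m\setminus D_m$ have interior
points, and let
\[
g=\sum_{m\ge1}\ \sum_{a\in Q_m}c_m(a)\,\one_{D_m+a^*},\qquad
G_r(u)=\sum_{x\in\Gamma,\ 0\le x<r}g(u+x^*).
\]
The second sum has finitely many nonzero terms, since $g$ has bounded
support.

\begin{lem}\label{lem-sums}
The sums $G_r(u)$ are bounded uniformly in $r>0$ and $u\in H$. For
$u\in V_m$ we have $G_{t_m}(u)=\theta^{m-1}\one_{D_m}(u)$.
\end{lem}

\begin{proof}
Fix $u$. Call $(m,z)$ a \emph{block} of level $m$ if $z\in\Gamma$ and
$u+z^*\in D_m$. Then $g(u+x^*)$ is the sum of $c_m(x-z)$ over all blocks, and
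so
\[
G_r(u)=\sum_{(m,z)}\bigl(\hat c_m(r-z)-\hat c_m(-z)\bigr).
\]
Say that a block \emph{covers} $r\in\R$ if $0<r-z\le\tau_m$. Only such blocks
have $\hat c_m(r-z)\ne0$. By (S1), at most one block of each level covers
$r$.

Suppose that $(j,z)$ and $(m,z')$ both cover $r$, with $j<m$. By (S2),
$|z'+a-z|>2\tau_j$ for all $a\in Q_m$. Hence $\dist(r-z',Q_m)>\tau_j$, and
$|\hat c_m(r-z')|\le6|\theta|^{j-1}$ by Lemma~\ref{lem-partial}. List the
blocks covering $r$ by increasing level and apply this to consecutive
ones. We get
\[
\sum_{(m,z)}|\hat c_m(r-z)|\le6+6\sum_{j\ge1}|\theta|^{j-1}<24
\]
for every $r\in\R$. So $|G_r(u)|<48$.

Now let $u\in V_m$ and $r=t_m$. Since $0$ and $t_m$ lie in $Q_m$, (S2) shows
that no block of level less than $m$ covers either of them. Such blocks
contribute nothing. Neither do blocks of level $m'>m$, since
$u+x^*\notin V_{m'}+Q_{m'}^*$ for $0\le x<t_m$, again by (S2). By (S1), the
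only block of level $m$ that can contribute is $(m,0)$. It is present
exactly when $u\in D_m$, and it contributes
$\hat c_m(t_m)=\theta^{m-1}$.
\end{proof}

\begin{prop}\label{prop-nonrigid}
Let $O$ be an open ball containing $K$ and all the sets $V_m+Q_m^*$. Let
$W\supset O$ be a window, and suppose that there are $z_\omega\in\Gamma$,
$\omega\in\Theta$, such that
\begin{equation}\label{eq-encode}
g(u)=\sum_{\omega\in\Theta}\omega\,\one_W(u+z_\omega^*)\qquad
\text{for all }u\in O\setminus K .
\end{equation}
Then no model set with window $W$ is rigid.
\end{prop}

\begin{proof}
Call $u$ \emph{generic} if $u+\Gamma^*$ misses $\partial W\cup K$. Generic
points are dense in $H$, and by (M3) the $N$ with $p(N)$ generic are dense
in $\Xi$. Put $\tilde g(N)=\sum_\omega\omega\,\one_N(z_\omega)$ if
$p(N)\in O$, and $\tilde g(N)=0$ otherwise. By \eqref{eq-encode},
$\tilde g(N)=g(p(N))$ when $p(N)$ is generic.

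The function $\tilde g$ is locally constant on $p^{-1}(O)$. By density it
therefore vanishes wherever $p(N)\notin\supp g$. Since $\supp g$ is a
compact subset of $O$, it follows that $\tilde g$ is locally constant on all
of $\Xi$.

The first return map $N\mapsto N^+$ is a minimal homeomorphism of $\Xi$. If
$u=p(N)$ is generic, then the Birkhoff sums of $\tilde g$ at $N$ are sums
$G_r(u)$, because $\supp g\subset\Int W$. They are bounded by
Lemma~\ref{lem-sums}. The Gottschalk--Hedlund theorem \cite{GH} says that a
continuous function with bounded Birkhoff sums along one forward orbit
of a minimal homeomorphism of a compact metric space is a continuous
coboundary. So there is a continuous $F:\Xi\to\R$ with
$F(N^+)-F(N)=\tilde g(N)$, and $F$ is a generator.

Let $M\in\Omega$. For small $\epsilon>0$, the Delone set
$\Lambda=M^{\epsilon F}$ is conjugate to $M$ by Proposition~\ref{prop-conj}.
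If $u=p(N)$ is a generic point of $V_m$, then $t_m\in N$, and
\[
t_m+\epsilon\,\delta_{t_m}F(N)=t_m+\epsilon\,\theta^{m-1}\one_{D_m}(u)
\]
lies in $\Lambda-\Lambda$. Both $D_m$ and $V_m\setminus D_m$ contain generic
points. So $\Lambda-\Lambda$ contains $t_m$ and $t_m+\epsilon\theta^{m-1}$ for
every $m$, and $\Lambda$ is not a Meyer set.
\end{proof}

\subsection{The windows}
\begin{proof}[Proof of Theorem~\ref{thm-sharp}(1)]
Let $K_0\subset S$ be recurrent, and fix $u_0\in K_0$. Applying
Definition~\ref{def-thin} repeatedly with $P=u_0+Q_{k-1}^*$, we find
$t_k\in\Gamma$ with $u_0+Q_k^*\subset K_0$,
$|t_k|>|t_1|+\dots+|t_{k-1}|$ and $|t_{k+1}^*|\le|t_k^*|/3$. Then
$u_0+K\subset S$. Changing the signs of some of the $t_k$ only translates
$K$. So we may assume that \eqref{eq-t} holds and that a translate of $K$
lies in $S$.

Let $D_m$ be the closed ball concentric with $V_m$ and of half its radius.
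For $\omega\in\Theta$, let $A_\omega$ be the closure of the union of the balls
$D_m+a^*$ with $c_m(a)=\omega$. Taking the closure adds only points of $K$.
Choose a ball $O$ as in Proposition~\ref{prop-nonrigid}, and choose
$z_\omega\in\Gamma$ so that $\overline O$ and the four balls
$\overline O+z_\omega^*$ are disjoint. Then
\[
W=\overline O\cup\bigcup_{\omega\in\Theta}(A_\omega+z_\omega^*)
\]
is a window satisfying \eqref{eq-encode}. Its boundary is covered by
countably many spheres and the four sets $K+z_\omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}(2)]
We place $K$ on a smooth graph and take the $D_m$ to be bumps on it. Write
points of $H$ as $(s,v)\in\R^{n-1}\times\R$, and write $a^*=(s(a),v(a))$. Let
$e_1\in\R^{n-1}$ be a unit vector. By (M1) we can choose $t_k>\tau_{k-1}$
with
\[
|s(t_k)-10^{-k}e_1|<10^{-k-2},\qquad |v(t_k)|<10^{-k^2-2}.
\]
Then \eqref{eq-t} holds. Moreover,
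\begin{equation}\label{eq-sep}
\sum_{i>k}|s(t_i)|<0.12\cdot10^{-k},\qquad
|s(b)-s(b')|>0.8\cdot10^{-k}\quad(b\ne b'\in Q_k).
\end{equation}
Let $\chi:\R^{n-1}\to[0,1]$ be smooth, equal to $1$ for $|s|\le0.3$ and to $0$
for $|s|\ge0.4$. Define
\[
\eta(s)=\sum_{k\ge1}v(t_k)\sum_{b\in Q_k\setminus Q_{k-1}}
\chi\bigl(10^k(s-s(b))\bigr).
\]
The $C^j$ norm of the $k$th term is $O(2^k10^{jk-k^2})$, so $\eta$ is smooth.
Also $\eta(0)=0$. We claim that
\begin{equation}\label{eq-copy}
\eta(s(a)+s)=v(a)+\eta(s)\qquad\text{for }a\in Q_m,\ |s|\le10^{-m-1}.
\end{equation}

Denote by $a_k$ the sum obtained from $a$ by dropping all $t_i$ with $i>k$.
For $k\le m$, the point $s(a)+s$ is within $0.22\cdot10^{-k}$ of $s(a_k)$. By
\eqref{eq-sep}, the $k$th term of $\eta(s(a)+s)$ is $v(t_k)$ if $t_k$ occurs
in $a$, and is $0$ otherwise. These terms add up to $v(a)$. For $k>m$, the
bump indexed by $b$ is supported within $0.16\cdot10^{-m}$ of $s(b_m)$. So
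only the $b$ with $b_m=a$ contribute, and their total contribution does
not depend on $a$. Comparing with $a=0$ proves \eqref{eq-copy}.

Choose $V_m$ within distance $10^{-m-1}$ of the origin, with center on the
graph of $\eta$. Choose a nonzero smooth bump function $\beta_m\ge0$, of
$C^m$ norm at most $4^{-m}$, such that
\[
D_m=\{(s,v):\eta(s)<v\le\eta(s)+\beta_m(s)\}
\]
lies in $V_m$. Both $D_m$ and $V_m\setminus D_m$ have interior points. For
$\omega\in\Theta$ put
\[
\eta_\omega(s)=\eta(s)+\sum_{m\ge1}\ \sum_{a:\,c_m(a)=\omega}
\beta_m(s-s(a)).
\]
Since $Q_m$ has $2^m$ elements, this series converges in every $C^j$ norm.

By \eqref{eq-copy}, $D_m+a^*$ is the region between the graphs of $\eta$ and
$\eta+\beta_m(\cdot-s(a))$. These regions are disjoint, so at most one bump
is positive at any given $s$. In particular $|\eta_\omega|<1$. The set
$A_\omega=\{v\le\eta_\omega(s)\}$ is thus the disjoint union of
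$\{v\le\eta(s)\}$ and the sets $D_m+a^*$ with $c_m(a)=\omega$. Since the
elements of $\Theta$ add up to zero,
\[
\sum_{\omega\in\Theta}\omega\,\one_{A_\omega}=g .
\]

It remains to put the four graphs into the boundary of one window. Let
$O$ be the open unit ball. Choose the four points $z_\omega^*$ within
distance $1$ of the points $(10i\,e_1,5)$, $i=1,\dots,4$, one near each.
Choose a smooth $f:\R^{n-1}\to[3,7]$, equal to $5$ for $|s|\ge50$, such that
\[
f(s(z_\omega)+s)=v(z_\omega)+\eta_\omega(s)\qquad\text{for }|s|\le1 .
\]
Take a convex body with smooth boundary that lies in $\{v\le5\}$ and
contains the cylinder $\{|s|\le60,\ |v|\le5\}$. Let $W$ be obtained from it by
replacing its flat top over $|s|\le60$ with the graph of $f$. Then $W$ has
smooth boundary, is diffeomorphic to a closed ball, and contains $O$.
Furthermore $(W-z_\omega^*)\cap O=A_\omega\cap O$, so \eqref{eq-encode} holds
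and Proposition~\ref{prop-nonrigid} applies.
\end{proof}

Replacing $M$ and $\Lambda$ by $M\times\Z^{d-1}$ and $\Lambda\times\Z^{d-1}$
gives non-rigid model sets with smooth windows in every physical
dimension. We stress that Theorem~\ref{thm-sharp}(1) concerns the class of
admissible boundary pieces. It does not say that each individual window
violating (T) is non-rigid; for an individual window the exact criterion
is that of Theorem~\ref{thm-meyer}.

\end{document}
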